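\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}

\newcommand{\CC}{{\bf C}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\NN}{{\bf N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\RG}{{\mathcal R}^\Gamma}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hE}{\widehat E}
\newcommand{\hN}{\widehat N}
\newcommand{\ord}{{\rm ord}}
\newcommand{\gr}{{\rm gr}}

\title{Flatness of multifiltered $\mathcal D$-modules by a linear splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

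\begin{document}
\maketitle

\begin{abstract}
Let $\cM=\cD^r/\cN$ be a germ of coherent analytic $\cD$-module, with the
multifiltration defined by $k$ transverse hypersurfaces.
Castro-Jim\'enez and Granger proved that the analytic standard fan of this
presentation is adapted in the sense of Sabbah: on each of its cones the
Rees module of $\cM$ is flat over the toric ring of the cone. We give a
short proof which needs no monomial order, no standard basis, no analytic
division theorem and no Tor criterion. Once the order of the operators is
bounded and their coefficients are completed, the Rees module of the
quotient is a direct summand of that of the free module. The same
construction gives the finiteness of the fan, so that the existence of an
adapted fan follows from elementary commutative algebra.
\end{abstract}

\section{Introduction}

Let $\cD$ be the ring of germs of differential operators at a point of a
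complex manifold, and let $Z_1,\ldots,Z_k$ be smooth transverse
hypersurfaces through this point. A presentation $\cM=\cD^r/\cN$ of a
$\cD$-module carries the Malgrange--Kashiwara filtrations along the $Z_j$ to
a good multifiltration of $\cM$. To a rational cone $\Gamma$ in the
positive quadrant of $(\QQ^k)^*$, Sabbah \cite{Sab} attaches a Rees module
$\RG(\cM)$ over the toric ring $A_\Gamma$. He calls a fan \emph{adapted} if
this module is flat for each of its cones. Adapted fans are used in his
construction of Bernstein--Sato polynomials for several analytic functions,
and in the recent work of Davis and Yang \cite{DY} on multivariate
$V$-filtrations.

The first construction of an adapted fan, in \cite{SC}, has a gap. Bahloul
\cite{Bah} recovered the consequence needed for Bernstein--Sato polynomials
by means of the analytic standard fan of Assi, Castro-Jim\'enez and Granger
\cite{ACG}, without proving flatness. Castro-Jim\'enez and Granger
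\cite{CG} then showed that the analytic standard fan is adapted. Their proof
is the only one known to us. It takes $\Gamma$ basic, so that $A_\Gamma$ is
a polynomial ring, and applies a graded flatness criterion of Herrmann and
Orbanz. It treats the free module by a computation of syzygies and reduces
the general case from monomial ideals to coordinate ideals. These are
handled by the analytic division theorem and the simultaneous reduced
standard bases of \cite{ACG}, with a control of the Newton diagrams of the
quotients.

Our purpose is to prove their theorem (Theorem \ref{main}) without any of
these steps. Let $E$ be the module of vectors of operators of order at most
$d$, and let $N=\cN\cap E$. On a cone of the standard fan, the space
$\gr^L(N)$ of $L$-symbols does not depend on the linear form $L$. Choose
\emph{any} graded vector space complement of it. After completion this
becomes a complement of $N$, and the projection onto it raises none of the
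$L$-orders. The projection is only $\CC$-linear, but that is enough, since
$A_\Gamma$ acts only on the Rees variables. So the completed Rees module of
$E/N$ is a direct summand of a flat module. Flatness descends from the
completion and passes to the union over $d$. The argument applies to every
rational cone in the closure of a cone of the standard fan, simplicial or
not, of any dimension.

The model for this argument is the polynomial case, where standard monomials
form a basis of a Gr\"obner degeneration. See \cite[Theorem 15.17]{Eis} for
one weight, and \cite[\S 3]{BMN} for a whole maximal Gr\"obner cone, in the
language of adapted bases \cite{KM}. Bounding the order is the
homogenization of \cite{ACG}, read one degree at a time. Lemma
\ref{approx} is the classical successive approximation which underlies
formal division. The induction in section \ref{finite} follows the pattern
of Logar's proof that a polynomial ideal has finitely many initial ideals
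\cite[Theorem 1.2]{Stu}.

Section \ref{multi} fixes the notation and states the existence of an
adapted fan. In section \ref{fan} we recall the standard fan, construct the
splitting, and use the same complement to reprove the finiteness statement
of \cite{ACG} that the existence of an adapted fan requires. Section
\ref{flat} contains the proof of flatness. No result of
\cite{ACG,Bah,CG,Sab} is used in the proofs.

\section{Multifiltrations and Rees modules}\label{multi}

Put $\cO=\CC\{x_1,\ldots,x_n\}$ and $\cD=\cO[\partial_1,\ldots,\partial_n]$.
The hypersurfaces are $x_1=0,\ldots,x_k=0$, with $1\le k\le n$. We fix a
left submodule $\cN\subset\cD^r$, the projection
$\pi:\cD^r\to\cM=\cD^r/\cN$, and shifts $n^{(1)},\ldots,n^{(r)}\in\ZZ^k$.

\subsection{The filtrations $V$ and $V^\Gamma$}

An element $P$ of $\cD^r$ has a unique expansion in the \emph{monomials}
$\mu=x^\alpha\partial^\beta e_i$. The \emph{weight} of $\mu$ is
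$$w(\mu)=(\beta_1-\alpha_1,\ldots,\beta_k-\alpha_k)+n^{(i)}\in\ZZ^k,$$
and the weights of $P$ are those of the monomials occurring in it. We order
$\ZZ^k$ componentwise. For $s\in\ZZ^k$, let $V_s(\cD^r)$ be the set of
elements whose weights are all $\le s$, and let $U_s(\cM)=\pi(V_s(\cD^r))$.
By definition every good multifiltration arises in this way.

Let $(\QQ^k)^*_+$ be the quadrant of linear forms with non-negative
coefficients. For $L$ in it, the \emph{$L$-degree} of $\mu$ is $L(w(\mu))$,
and $\ord^L(P)$ is the largest $L$-degree of a monomial of $P$. We set
$\ord^L(0)=-\infty$. The weights of $P\neq0$ are bounded above. By Dickson's
lemma, $P$ therefore has finitely many \emph{maximal weights}
$w_1,\ldots,w_q$, and each of its weights is $\le$ one of these. Hence
\begin{equation}\label{cont}
\ord^L(P)=\max_i L(w_i)\quad\mbox{is a continuous function of }L\in(\QQ^k)^*_+ .
\end{equation}
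All this holds equally for operators with formal power series coefficients.

Let $\Gamma\subset(\QQ^k)^*_+$ be a convex rational polyhedral cone. Put
$$\check\Gamma=\{a\in\ZZ^k \mid L(a)\ge0\mbox{ for all }L\in\Gamma\},\qquad
V^\Gamma_s(\cD^r)=\sum_{s'\in s-\check\Gamma}V_{s'}(\cD^r),$$
and $U^\Gamma_s(\cM)=\pi(V_s^\Gamma(\cD^r))$. Note that
$\NN^k\subset\check\Gamma$. We have
\begin{equation}\label{VG}
V^\Gamma_s(\cD^r)=\{P\mid \ord^L(P)\le L(s)\mbox{ for all }L\in\Gamma\}.
\end{equation}
The inclusion $\subset$ is clear. If $P\ne0$ belongs to the right-hand side,
its maximal weights lie in $s-\check\Gamma$, and grouping its terms shows
that $P\in\sum_iV_{w_i}(\cD^r)$.

\subsection{Rees modules}

Let $u=(u_1,\ldots,u_k)$ be new variables. The toric ring of $\Gamma$ and
the Rees module of $\cM$ are
$$A_\Gamma=\bigoplus_{a\in\check\Gamma}\CC u^a\subset\CC[u^{\pm1}],\qquad
\RG(\cM)=\bigoplus_{s\in\ZZ^k}U_s^\Gamma(\cM)u^s\subset\cM[u^{\pm1}].$$

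\begin{theorem}[\cite{Sab,CG}]\label{weak}
The quadrant $(\QQ^k)^*_+$ is the support of a finite rational fan $\cE$
such that $\RG(\cM)$ is $A_\Gamma$-flat for all $\Gamma\in\cE$, and for all
cones $\Gamma$ of any refinement of $\cE$.
\end{theorem}

This will be deduced in section \ref{flat} from the precise form, Theorem
\ref{main}.

We use the same notation for any vector space $E$ of vectors of operators,
with polynomial, convergent or formal coefficients. Thus $V^\Gamma_s(E)$ is
the subspace defined by the inequalities in (\ref{VG}), and
$\RG(E)=\bigoplus_sV_s^\Gamma(E)u^s$. For a subspace $N\subset E$ we write
$\RG(E/N)$ for the image of $\RG(E)$ in $(E/N)[u^{\pm1}]$.

Let $F_d\subset\cD^r$ be the free $\cO$-module with basis the
$\partial^\beta e_i$, $|\beta|\le d$, and let $\cN_d=\cN\cap F_d$. Then
$F_d/\cN_d\subset\cM$, and since every operator has finite order,
\begin{equation}\label{union}
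\RG(\cM)=\bigcup_{d\ge0}\RG(F_d/\cN_d)
\end{equation}
is an increasing union of $A_\Gamma$-submodules.

\subsection{Completions}\label{compl}

We shall use the following standard facts, for which see
\cite[\S\S 7, 8]{Mat} and \cite{Ser}. The local ring $\cO$ is noetherian and
flat over $\CC[x]$. Split the variables into two groups $x'$ and $x''$. The
$(x')$-adic completion $\hO=\CC\{x''\}[[x']]$ of $\cO$ is faithfully flat
over $\cO$, and hence flat over $\CC[x]$. If $N\subset E$ are finitely
generated $\cO$-modules, then $\hE=\hO\otimes_\cO E$ is the $(x')$-adic
completion of $E$, the submodule $\hN=\hO\otimes_\cO N$ is the closure of
$N$ in $\hE$, and $\hN\cap E=N$.

\section{The analytic standard fan}\label{fan}

\subsection{Symbols and homogenization}

Let $L\in(\QQ^k)^*_+$. The \emph{symbol} $\sigma^L(P)$ of $P\ne0$ is the sum
of its terms of $L$-degree $\ord^L(P)$. For a vector space $N$ of operators
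we identify, as usual, $\gr^L(N)$ with the span of the symbols of its
elements. This space is graded by the $L$-degree, and each of its non-zero
homogeneous elements is the symbol of an element of $N$.

The homogenized ring $\cD[t]$ is generated over $\cO$ by the $\partial_j$
and a central variable $t$, with
$[\partial_j,a]=(\partial a/\partial x_j)\,t$ for $a\in\cO$. It is graded by
the total degree in $\partial$ and $t$. For $P\in\cD^r$ of order $m$, let
$h(P)$ be obtained by replacing each $\partial^\beta$ by
$\partial^\beta t^{m-|\beta|}$. Let $h(\cN)\subset\cD[t]^r$ be the submodule
generated by the $h(P)$, $P\in\cN$. Weights and symbols are defined as
before, with $t$ of weight $0$.

Setting $t=1$ identifies the part of degree $d$ of $\cD[t]^r$ with $F_d$,
monomial by monomial. The part of degree $d$ of $h(\cN)$ then becomes
$\cN_d$: indeed $h(\cN)$ is mapped into $\cN$, and an element $P\in\cN_d$ of
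order $m$ comes from $t^{d-m}h(P)$. With this identification,
\begin{equation}\label{grh}
\gr^L(h(\cN))=\bigoplus_{d\ge0}\gr^L(\cN_d).
\end{equation}

The \emph{support} of $L$ is the set $J\subset\{1,\ldots,k\}$ of indices of
its non-zero coefficients. Write $x'=(x_j)_{j\in J}$, and let $x''$ denote
all the other variables. Then $\gr^L(\cD[t])$ is the subring
$\cD_J=\CC\{x''\}[x',\partial,t]$ of $\cD[t]$, and $\gr^L(h(\cN))$ is a
submodule of $\cD_J^r$.

\begin{definition}
A non-empty set $\Sigma\subset(\QQ^k)^*_+$ is \emph{standard} if all
$L\in\Sigma$ have the same support and the same module $\gr^L(h(\cN))$.
\end{definition}

The analytic standard fan of $h(\cN)$ (\cite{ACG}, \cite[\S 3]{CG}; see also
\cite{BT}) divides the quadrant into convex cones on which the ring
$\gr^L(\cD[t])$ and the module $\gr^L(h(\cN))$ are constant. So its cones
are standard by definition, and this is all we need to know about them. The
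condition on supports costs nothing for a convex cone: it always holds on
the relative interior, which has the same closure.

\subsection{A complement common to all the forms}\label{common}

Fix $d$ and a non-empty set $\Sigma$ of forms with the same support $J$.
Write $E=F_d$ and $N=\cN_d$, and let $\hN\subset\hE$ be their $(x')$-adic
completions.

Let $\Lambda$ be the quotient of $\ZZ^k$ by the common kernel of the forms
in $\Sigma$. For $\lambda\in\Lambda$, let $E_\lambda$ be the space of
elements of $E$ whose weights all lie in the class $\lambda$. Let
$L\in\Sigma$. The $L$-degree of a monomial of $E$ does not depend on the
exponent of $x''$, and it tends to $-\infty$ exactly when the degree in $x'$
tends to $+\infty$. So for each $c$ only finitely many $\lambda$ satisfy
$E_\lambda\ne0$ and $L(\lambda)\ge c$, and
$$\gr^L(E)=\bigoplus_\lambda E_\lambda,\qquad \hE=\prod_\lambda E_\lambda .$$
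Moreover a sequence tends to $0$ in $\hE$ if and only if its $L$-orders tend
to $-\infty$. Since $N$ is dense in $\hN$, a non-zero element of $\hN$ has
the same symbol as some element of $N$. Thus
\begin{equation}\label{symb}
\sigma^L(Q)\in\gr^L(N)\qquad\mbox{for }0\ne Q\in\hN,\ L\in\Sigma.
\end{equation}

Now put
$$G_\lambda=E_\lambda\cap\bigcap_{L\in\Sigma}\gr^L(N),\qquad
G=\bigoplus_\lambda G_\lambda .$$
Choose vector spaces $B_\lambda$ with $E_\lambda=G_\lambda\oplus B_\lambda$,
and let $B=\prod_\lambda B_\lambda$. This is a closed subspace of $\hE$. It
meets $G$ only in $0$, and it contains the $L$-symbols of its elements for
all $L\in\Sigma$.

\begin{lemma}\label{approx}
For $L\in\Sigma$ and $P\in\hE$ there is $b\in B$ such that $P-b\in\hN$ and
$\ord^L(b)\le\ord^L(P)$.
\end{lemma}

\begin{proof}
Put $P_0=P$. If $P_i\ne0$, decompose $\sigma^L(P_i)=g_i+b_i$, where
$g_i\in G$ and $b_i\in B$ are homogeneous of $L$-degree $\ord^L(P_i)$. Since
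$G\subset\gr^L(N)$, we can choose $Q_i\in N$ with symbol $g_i$; we take
$Q_i=0$ if $g_i=0$. Then $P_{i+1}=P_i-Q_i-b_i$ has smaller $L$-order than
$P_i$. The group $L(\ZZ^k)$ is discrete, so either some $P_i$ vanishes or
$\ord^L(P_i)\to-\infty$. In both cases $P=\sum Q_i+\sum b_i$, the first sum
converging in $\hN$ and the second in $B$. Take $b=\sum b_i$.
\end{proof}

\begin{proposition}\label{split}
If $\Sigma$ is standard, the projection $p:\hE\to\hE/\hN$ has a $\CC$-linear
section $\rho$ such that
$$\ord^L(\rho(p(P)))\le\ord^L(P)$$
for all $P\in\hE$ and all $L$ in the closure $\overline\Sigma$.
\end{proposition}

\begin{proof}
By (\ref{grh}), the space $\gr^L(N)$ is the same for all $L\in\Sigma$. It is
therefore stable under taking homogeneous components for each of these
forms. Doing so successively for finitely many forms with the same linear
span as $\Sigma$, we see that it is $\Lambda$-graded. Hence it equals $G$.

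By (\ref{symb}), the symbol of a non-zero element of $\hN\cap B$ would now
lie in $G\cap B=0$. So $\hN\cap B=0$, and Lemma \ref{approx} gives
$\hE=\hN\oplus B$. Let $\rho$ be the section with image $B$. Whichever
$L\in\Sigma$ is used in Lemma \ref{approx}, the element $b$ must be
$\rho(p(P))$. This proves the inequality for $L\in\Sigma$, and it extends to
$\overline\Sigma$ by (\ref{cont}).
\end{proof}

\subsection{Finiteness}\label{finite}

This subsection is not needed for Theorem \ref{main}. It makes Theorem
\ref{weak} independent of \cite{ACG}. Call a \emph{cell} a non-empty set
consisting of the forms which have a given support and satisfy finitely many
conditions $L(a)=0$ or $L(a)>0$, with $a\in\ZZ^k$.

\begin{theorem}[\cite{ACG}, {\cite[\S 3]{CG}}]\label{cells}
Every cell is a finite disjoint union of standard cells. Hence so is
$(\QQ^k)^*_+$.
\end{theorem}

\begin{proof}
Fix a support $J$. The ring $\cD_J$ is left noetherian, since its graded
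ring for the degree in $\partial$ is a commutative polynomial ring over
$\CC\{x''\}$. For a cell $\Sigma$ with support $J$, let
$G(\Sigma)\subset\cD_J^r$ be the direct sum over $d$ of the spaces $G$ of
section \ref{common}. It is spanned by those elements of the submodule
$\bigcap_{L\in\Sigma}\gr^L(h(\cN))$ which are homogeneous for the degree $d$
and for all $L\in\Sigma$. Multiplication by $x_j$, $\partial_j$, $t$ or an
element of $\CC\{x''\}$ preserves this homogeneity, so $G(\Sigma)$ is a
$\cD_J$-submodule. The same description shows that
$G(\Sigma)\subset G(\Sigma')$ when $\Sigma'\subset\Sigma$.

Suppose that the assertion fails for some cell with support $J$, and choose
such a cell $\Sigma$ with $G(\Sigma)$ maximal. As $\Sigma$ is not standard,
there are $d$ and $L_0\in\Sigma$ for which, in the notation of section
\ref{common}, $G\subsetneq\gr^{L_0}(N)$. The $L_0$-graded space
$\gr^{L_0}(N)\cap\bigoplus B_\lambda$ is then non-zero, so some non-zero
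$P\in N$ has $\sigma^{L_0}(P)\in B$. Lemma \ref{approx}, applied to $L_0$
and $P-\sigma^{L_0}(P)$, gives $b\in B$ with $\ord^{L_0}(b)<\ord^{L_0}(P)$
and
$$Q:=\sigma^{L_0}(P)+b\in\hN\cap B .$$
In particular $Q\ne0$.

Let $w_1,\ldots,w_q$ be the maximal weights of $Q$. The signs ($+$, $0$ or
$-$) of the numbers $L(w_i-w_j)$ cut $\Sigma$ into finitely many cells
$\Sigma'$. On each of them $\sigma^L(Q)$ is independent of $L$, because it
is the sum of the terms of $Q$ whose weight has the same $J$-coordinates as
one of the $w_i$ on which $L$ is largest. This common symbol is homogeneous
for all $L\in\Sigma'$, so it belongs to $G(\Sigma')$ by (\ref{symb}). It is
a non-zero element of $B$, so it does not belong to $G(\Sigma)$. By
maximality the assertion holds for every $\Sigma'$, and hence for $\Sigma$.
This is a contradiction.
\end{proof}

\section{Standard cones and flatness}\label{flat}

We first record how flatness behaves when the coefficients are extended.

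\begin{lemma}\label{change}
Let $T\to T'$ be a flat homomorphism of commutative $\CC$-algebras, and let
$K$ be a $T\otimes_\CC A_\Gamma$-module. If $K$ is $A_\Gamma$-flat, so is
$T'\otimes_TK$. The converse holds if $T'$ is faithfully flat over $T$.
\end{lemma}

\begin{proof}
The functor $(T'\otimes_TK)\otimes_{A_\Gamma}-$ is the functor
$K\otimes_{A_\Gamma}-$ followed by $T'\otimes_T-$. The latter preserves
exactness, and reflects it in the faithfully flat case.
\end{proof}

\begin{lemma}\label{free}
In the notation of section \ref{common}, and for any $\Gamma$, the module
$\RG(\hE)$ is $A_\Gamma$-flat and
$\RG(\hE/\hN)=\hO\otimes_\cO\RG(E/N)$.
\end{lemma}

\begin{proof}
Let $E^{\rm pol}\subset E$ consist of the elements with polynomial
coefficients. For a monomial $\mu$ of $E$, we have
$\mu u^s\in\RG(E^{\rm pol})$ if and only if $s-w(\mu)\in\check\Gamma$. So
$\RG(E^{\rm pol})$ is a free $A_\Gamma$-module with basis the
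$\mu u^{w(\mu)}$.

The set of monomials of $E$ with weight in $s-\check\Gamma$ is stable under
multiplication by the $x_j$. By Dickson's lemma it consists of the multiples
$x^\alpha\mu$ of finitely many monomials $\mu$. These generate
$V^\Gamma_s(E^{\rm pol})$, $V^\Gamma_s(E)$ and $V^\Gamma_s(\hE)$ over
$\CC[x]$, $\cO$ and $\hO$ respectively. As $\hO$ is flat over $\CC[x]$ and
over $\cO$, it follows that
$$\RG(\hE)=\hO\otimes_{\CC[x]}\RG(E^{\rm pol})=\hO\otimes_\cO\RG(E).$$
The first expression and Lemma \ref{change} give the flatness. The second
gives the formula for $\RG(\hE/\hN)$, since a flat base change commutes with
taking the image of $\RG(E)\to(E/N)[u^{\pm1}]$.
\end{proof}

We can now prove the theorem of Castro-Jim\'enez and Granger.

\begin{theorem}\label{main}
Let $\Gamma$ be a convex rational polyhedral cone contained in the closure
of a cone of the analytic standard fan of $h(\cN)$, or more generally in the
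closure of a standard set $\Sigma$. Then $\RG(\cM)$ is a flat
$A_\Gamma$-module.
\end{theorem}

\begin{proof}
Fix $d$, and let $\rho$ be the section of Proposition \ref{split}. Since
$\Gamma\subset\overline\Sigma$, it maps $p(V_s^\Gamma(\hE))$ into
$V_s^\Gamma(\hE)$ for every $s$. Hence $mu^s\mapsto\rho(m)u^s$ is an
$A_\Gamma$-linear section of $\RG(\hE)\to\RG(\hE/\hN)$. By Lemma \ref{free},
$\hO\otimes_\cO\RG(E/N)$ is thus a direct summand of a flat
$A_\Gamma$-module, and so is flat. By Lemma \ref{change},
$\RG(E/N)=\RG(F_d/\cN_d)$ is flat. By (\ref{union}), $\RG(\cM)$ is an
increasing union of flat modules, and is therefore flat.
\end{proof}

\noindent{\bf Proof of Theorem \ref{weak}.} Take the finitely many standard
cells of Theorem \ref{cells}. The hyperplanes occurring in their
definitions, together with the coordinate hyperplanes, cut the quadrant into
a rational fan $\cE$. The relative interior of a cone of $\cE$ lies in one
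of the cells. So Theorem \ref{main} applies to this cone and to all its
subcones.\hfill$\square$

\medskip

The splitting also gives directly the formula through which adapted fans
enter the theory of Bernstein--Sato polynomials (\cite[Proposition
2.2.1]{Sab}, \cite[Theorem 1]{Bah}). Put
$U^L_c(\cM)=\pi(\{P\mid\ord^L(P)\le c\})$.

\begin{corollary}
If $\Gamma$ is as in Theorem \ref{main} and is generated by
$L_1,\ldots,L_q$, then
$U^\Gamma_s(\cM)=\bigcap_{i=1}^qU^{L_i}_{L_i(s)}(\cM)$ for all $s\in\ZZ^k$.
\end{corollary}

\begin{proof}
The inclusion $\subset$ follows from (\ref{VG}). Conversely, let
$m=\pi(P_i)$ with $\ord^{L_i}(P_i)\le L_i(s)$ for each $i$. Choose $d$ such
that $E=F_d$ contains all the $P_i$. By Proposition \ref{split},
$\ord^{L_i}(\rho(m))\le L_i(s)$ for all $i$, that is,
$\rho(m)\in V_s^\Gamma(\hE)$. So $P_1$ belongs to
$\hN+V^\Gamma_s(\hE)=\hO\cdot(N+V_s^\Gamma(E))$. By section \ref{compl} it
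belongs to $N+V^\Gamma_s(E)$.
\end{proof}

Let us finally observe that the bound on the order cannot be dropped from
the splitting, and that $\RG(\cM)$ need not be free. Take $n=k=r=1$,
$\Gamma=\QQ^*_+$ the whole quadrant, and $\cN=\cD(1+x^2\partial)$, an
example from \cite[\S 2]{CG}. In $\cM\ne0$ the class of $P$ is also the
class of $P(-x^2\partial)^m$ for every $m$, so $U_s(\cM)=\cM$ for all $s$.
Thus $u$ acts bijectively on $\RG(\cM)$, whereas
$\bigcap_mu^m\RG(\cD)=0$. The module $\RG(\cM)$ is flat over $\CC[u]$, but
it embeds neither in a free module nor in $\RG(\cD)$.

\begin{thebibliography}{99}

\bibitem{ACG} A. Assi, F. J. Castro-Jim\'enez and M. Granger,
The analytic standard fan of a $\cD$-module,
J. Pure Appl. Algebra 164 (2001), 3--21.

\bibitem{Bah} R. Bahloul,
D\'emonstration constructive de l'existence de polyn\^omes de
Bernstein--Sato pour plusieurs fonctions analytiques,
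Compositio Math. 141 (2005), 175--191. English version: arXiv:math/0406260.

\bibitem{BT} R. Bahloul and N. Takayama,
Local Gr\"obner fan: polyhedral and computational approach,
arXiv:math/0412044.

\bibitem{BMN} L. Bossinger, F. Mohammadi and A. N\'ajera Ch\'avez,
Families of Gr\"obner degenerations, Grassmannians and universal cluster
algebras, arXiv:2007.14972.

\bibitem{CG} F. J. Castro-Jim\'enez and M. Granger,
A flatness property for filtered $\cD$-modules,
Publ. Res. Inst. Math. Sci. 43 (2007), 121--141. We refer to the version
arXiv:math/0505465.

\bibitem{DY} D. Davis and R. Yang,
Multivariate $V$-filtrations and the Strong Monodromy Conjecture for
hyperplane arrangements, arXiv:2605.25314.

\bibitem{Eis} D. Eisenbud,
Commutative Algebra with a View Toward Algebraic Geometry,
Graduate Texts in Math. 150, Springer, 1995.

\bibitem{KM} K. Kaveh and C. Manon,
Khovanskii bases, higher rank valuations, and tropical geometry,
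SIAM J. Appl. Algebra Geom. 3 (2019), 292--336.

\bibitem{Mat} H. Matsumura,
Commutative Ring Theory, Cambridge University Press, 1986.

\bibitem{Sab} C. Sabbah,
Proximit\'e \'evanescente I. La structure polaire d'un $\cD$-module,
Compositio Math. 62 (1987), 283--319.

\bibitem{SC} C. Sabbah and F. Castro,
Appendice \`a ``Proximit\'e \'evanescente I'',
Compositio Math. 62 (1987), 320--328.

\bibitem{Ser} J.-P. Serre,
G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique,
Ann. Inst. Fourier 6 (1956), 1--42.

\bibitem{Stu} B. Sturmfels,
Gr\"obner Bases and Convex Polytopes,
University Lecture Series 8, Amer. Math. Soc., 1996.

\end{thebibliography}
\end{document}
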